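\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathrm C}
\newcommand{\ig}[1]{\int_{\R^d}{#1}\,d\gamma}
\newcommand{\iid}{\iint_{\R^d\times\R^d}}

\title{A short proof of an improved logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brigati, Dolbeault and Simonov proved that the constant in the Gaussian logarithmic Sobolev inequality improves for centred functions with a Gaussian moment bound. We derive this result, with an explicit dimension-free constant, by applying the Cauchy--Schwarz and Jensen inequalities to Mehler's formula.

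\medskip\noindent\emph{Keywords:} logarithmic Sobolev inequality, stability, Mehler kernel, entropy, Fisher information, maximal correlation.

\noindent\emph{2020 MSC:} 39B62, 35A23, 47D07.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Denote by $d\gamma=\gamma(x)\,dx$, with $\gamma(x)=(2\pi)^{-d/2}\,e^{-|x|^2/2}$, the standard Gaussian measure on $\R^d$, and by $\HH$ the set of real-valued functions $u\in\mathrm H^1(\R^d,d\gamma)$ with $\ig{u^2}=1$. The \emph{entropy} and the \emph{Fisher information}
\[
\E[u]:=\ig{u^2\log u^2}\quad\mbox{and}\quad\I[u]:=\ig{|\nabla u|^2}
\]
are related by the \emph{Gaussian logarithmic Sobolev inequality}
\begin{equation}\label{LSI}\tag{LSI}
\I[u]\ge\frac12\,\E[u]\quad\forall\,u\in\HH\,.
\end{equation}
Normalized exponentials $c\,e^{a\cdot x}$ give equality, so a better constant is possible only under constraints. Our purpose is to give a short and self-contained proof of the following \emph{improved inequality}. It is due to G.~Brigati, J.~Dolbeault and N.~Simonov \cite[Theorem~1]{BDS}, with a different expression for $\eta$.

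\begin{theorem}\label{Thm:Main}
Given $\varepsilon>0$ and $\CC>0$, set
\[
\kappa:=\frac{\max\{1,\log_2\CC\}}{\varepsilon}\quad\mbox{and}\quad\eta:=1-\kappa\,\log\Big(1+\frac1\kappa\Big)\,.
\]
Then $\frac1{2\,(1+\kappa)}\le\eta<1$. In any dimension $d\ge1$, if $u\in\HH$ satisfies
\begin{equation}\label{Centre}
\ig{x\,u^2}=0
\end{equation}
and
\begin{equation}\label{Tail}
\iid u(x)^2\,u(y)^2\,e^{\,\varepsilon\,|x-y|^2}\,d\gamma(x)\,d\gamma(y)\le\CC\,,
\end{equation}
then
\begin{equation}\label{Improved}
(1-\eta)\,\I[u]\ge\frac12\,\E[u]\,.
\end{equation}
\end{theorem}

Here is the idea. The classical semigroup proof of~\eqref{LSI} integrates $u\,\nabla u$ against the Mehler kernel and applies the Cauchy--Schwarz inequality. Condition~\eqref{Centre} says that $u\,\nabla u$ has zero average, so \emph{we may subtract a constant from the kernel before applying the Cauchy--Schwarz inequality}. What appears is the variance of the kernel, and Condition~\eqref{Tail} makes it small for large times.

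\medskip After a brief account of earlier work, we recall the classical proof of~\eqref{LSI} in Section~\ref{Sec:Prelim}. Section~\ref{Sec:Proof} adds the one estimate needed for Theorem~\ref{Thm:Main}. Section~\ref{Sec:More}, on which the proof does not depend, deals with compactly supported functions and shows that the order of $\eta$ is optimal.

\subsection{A brief review of the literature}

Inequality~\eqref{LSI} goes back to A.J.~Stam~\cite{Stam} and L.~Gross~\cite{Gross}, and its equality cases were identified by E.~Carlen~\cite{Carlen}. The semigroup method is due to D.~Bakry and M.~\'Emery~\cite{BE}; for the version recalled in Section~\ref{Sec:Prelim}, see~\cite{Ledoux,BGL}. Stability and instability results are surveyed in~\cite{Review}.

The only earlier proof of Theorem~\ref{Thm:Main} that we know of is the one in~\cite{BDS}. It has three steps. First, by a theorem of H.-B.~Chen, S.~Chewi and J.~Niles-Weed~\cite{CCN}, the measure $u^2\,d\gamma$, evolved by the Ornstein--Uhlenbeck flow, satisfies a Poincar\'e inequality after some time. Next, a theorem of M.~Fathi, E.~Indrei and M.~Ledoux~\cite{FIL} turns this into an improved~\eqref{LSI} for the evolved measure. That theorem requires propagating the Poincar\'e inequality along the flow and inserting it in the \emph{carr\'e du champ} identity. Finally, a differential inequality for the quotient $\I/\E$ carries the improvement back to the initial time. The proof below needs none of these three results. It uses no Poincar\'e inequality and never differentiates the Fisher information.

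The ingredients of our key estimate, Lemma~\ref{Lem:Key}, are known. Its first half is an instance of the fact that maximal correlation is bounded by mean square contingency; see A.~R\'enyi~\cite{Renyi}. Its second half is the convexity of the $\chi^2$ divergence, together with the value of this divergence for two Gaussians. These two facts, and a Cauchy--Schwarz estimate against a centred likelihood ratio, are also among the steps by which the Poincar\'e inequality is obtained in~\cite{CCN}. Maximal correlation has been used to estimate the Fisher information in the central limit theorem by T.~Courtade~\cite{Courtade} and O.~Johnson~\cite{Johnson}, and it has been studied along the heat flow by B.~Klartag and O.~Ordentlich~\cite{KO}. Our contribution is the observation that these tools, applied directly to $u\,\nabla u$, already prove Theorem~\ref{Thm:Main}.

\section{Preliminaries: the classical semigroup proof}\label{Sec:Prelim}

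\subsection{The Ornstein--Uhlenbeck flow and the Mehler kernel}

Throughout the paper, $t>0$ and $s>0$ are related by
\[
s=e^{2t}-1\,,\quad\mbox{so that}\quad2\,e^{-2t}\,dt=\frac{ds}{(1+s)^2}\,.
\]
The Ornstein--Uhlenbeck semigroup, whose generator is $\Delta-x\cdot\nabla$, is given by Mehler's formula
\[
P_tf(z):=\int_{\R^d}f\Big(e^{-t}z+\sqrt{1-e^{-2t}}\,y\Big)\,d\gamma(y)=\int_{\R^d}k_t(x,z)\,f(x)\,d\gamma(x)\,,
\]
where
\[
k_t(x,z):=\big(1-e^{-2t}\big)^{-d/2}\,\exp\Big(\frac{2\,e^t\,x\cdot z-|x|^2-|z|^2}{2\,s}\Big)\,.
\]
The first expression shows that $\nabla P_tf=e^{-t}\,P_t\nabla f$ if $f$ is smooth with bounded gradient. The kernel is positive and symmetric, and has integral $1$ with respect to $d\gamma$ in each variable. Hence $P_t$ preserves integrals and is a contraction of $\mathrm L^1(\R^d,d\gamma)$. Comparing the exponents, we also find that
\begin{equation}\label{Kernel}
\frac{k_t(x,z)^2}{k_t(y,z)}=e^{|x-y|^2/s}\,k_t(2x-y,z)\,.
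\end{equation}

\subsection{The entropy along the flow}

For $u\in\HH$, let
\[
h_t:=P_t(u^2)>0\quad\mbox{and}\quad\J(t):=\ig{\frac{|P_t(u\,\nabla u)|^2}{h_t}}\,.
\]
The Cauchy--Schwarz inequality gives $|P_t(u\,\nabla u)|^2\le h_t\,P_t\big(|\nabla u|^2\big)$, so that
\begin{equation}\label{Classical}
\J(t)\le\I[u]\quad\forall\,t>0\,.
\end{equation}
The next statement is the half of de Bruijn's identity that we need. We include its standard proof.

\begin{lemma}\label{Lem:Entropy}
For any $u\in\HH$, we have $\displaystyle\frac12\,\E[u]\le\int_0^\infty2\,e^{-2t}\,\J(t)\,dt$.
\end{lemma}

\begin{proof}
Take $u_n\in C_c^\infty(\R^d)$ converging to $u$ in $\mathrm H^1(\R^d,d\gamma)$ and almost everywhere. Set $f_n:=u_n^2+1/n$ and $m_n:=\ig{f_n}$. The function $P_tf_n$ is smooth with bounded derivatives in space, lies between two positive constants, and tends pointwise to $m_n$ as $t\to\infty$. An integration by parts gives
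\[
\frac d{dt}\ig{P_tf_n\,\log P_tf_n}=-\ig{\frac{|\nabla P_tf_n|^2}{P_tf_n}}\,,
\]
and therefore
\[
\ig{f_n\log f_n}-m_n\log m_n=\int_0^\infty4\,e^{-2t}\ig{\frac{|P_t(u_n\nabla u_n)|^2}{P_tf_n}}\,dt\,.
\]
Since $P_t$ is a contraction, $P_tf_n$, $P_t(u_n\nabla u_n)$ and $P_t\big(|\nabla u_n|^2\big)$ converge to $h_t$, $P_t(u\,\nabla u)$ and $P_t\big(|\nabla u|^2\big)$ in $\mathrm L^1(e^{-2t}\,dt\,d\gamma)$, and almost everywhere along a subsequence. The quotient on the right is at most $P_t\big(|\nabla u_n|^2\big)$, so the right-hand side tends to $\int_0^\infty4\,e^{-2t}\J(t)\,dt$ by generalized dominated convergence. On the left, $m_n\to1$, and Fatou's lemma applies because $f_n\log f_n\ge-1/e$.
\end{proof}

\noindent Lemma~\ref{Lem:Entropy} and~\eqref{Classical} together prove~\eqref{LSI}.

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Main}}{1}}\label{Sec:Proof}

It remains to improve~\eqref{Classical} for large $t$. We write $d\mu:=u^2\,d\gamma$, which is a probability measure.

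\subsection{Centring the kernel}

\begin{lemma}\label{Lem:Key}
If $u\in\HH$ satisfies~\eqref{Centre}, then
\[
\J(t)\le\I[u]\,\Big(\iid e^{|x-y|^2/s}\,d\mu(x)\,d\mu(y)-1\Big)
\]
for any $t>0$ such that the double integral is finite.
\end{lemma}

\begin{proof}
The function $u^2\,\gamma$ and its gradient $(2\,u\,\nabla u-x\,u^2)\,\gamma$ are integrable on $\R^d$, so the gradient has zero integral. By~\eqref{Centre}, this means that $\ig{u\,\nabla u}=0$. Consequently,
\[
P_t(u\,\nabla u)(z)=\int_{\R^d}\big(k_t(x,z)-h_t(z)\big)\,u(x)\,\nabla u(x)\,d\gamma(x)\,.
\]
Since $h_t(z)=\int_{\R^d}k_t(x,z)\,d\mu(x)$, the Cauchy--Schwarz inequality yields
\[
|P_t(u\,\nabla u)(z)|^2\le\I[u]\,\Big(\int_{\R^d}k_t(x,z)^2\,d\mu(x)-h_t(z)^2\Big)\,.
\]
We divide by $h_t(z)$ and use Jensen's inequality, $1/h_t(z)\le\int_{\R^d}k_t(y,z)^{-1}\,d\mu(y)$, to get
\[
\frac{|P_t(u\,\nabla u)(z)|^2}{h_t(z)}\le\I[u]\,\Big(\iid\frac{k_t(x,z)^2}{k_t(y,z)}\,d\mu(x)\,d\mu(y)-h_t(z)\Big)\,.
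\]
Now insert~\eqref{Kernel} and integrate with respect to $d\gamma(z)$. Both $k_t(2x-y,\cdot)$ and $h_t$ have integral~$1$, which gives the result.
\end{proof}

\subsection{Conclusion}

Assume~\eqref{Centre} and~\eqref{Tail}. By the definition of $\kappa$, we have $\varepsilon\,\kappa\ge1$ and $\CC\le2^{\varepsilon\kappa}$. If $s\ge\kappa$, the function $r\mapsto r^{1/(\varepsilon s)}$ is concave, so Jensen's inequality and~\eqref{Tail} give
\[
\iid e^{|x-y|^2/s}\,d\mu(x)\,d\mu(y)\le\CC^{1/(\varepsilon s)}\le2^{\kappa/s}\le1+\frac\kappa s\,.
\]
By Lemma~\ref{Lem:Key} and~\eqref{Classical}, it follows that $\J(t)\le\min\{1,\kappa/s\}\,\I[u]$ for all $t>0$. Lemma~\ref{Lem:Entropy} then yields
\[
\frac12\,\E[u]\le\I[u]\int_0^\infty\min\Big\{1,\frac\kappa s\Big\}\,\frac{ds}{(1+s)^2}=\kappa\,\log\Big(1+\frac1\kappa\Big)\,\I[u]\,,
\]
which is~\eqref{Improved}. The bounds on $\eta$ follow from $0<\int_\kappa^{\kappa+1}\frac{dr}r\le\frac12\big(\frac1\kappa+\frac1{\kappa+1}\big)$.\qed

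\medskip\noindent For fixed $\varepsilon$ and large $\CC$, our $\eta$ is of order $1/\log\CC$, while the closed-form estimate in~\cite[Section~3.3]{BDS} is of order $(\log\CC)/\CC$. The full constant of~\cite{BDS}, defined as a supremum over a time parameter, is also bounded below by a numerical multiple of $1/(1+\kappa)$, and we do not claim to improve on it.

\section{Compactly supported functions and optimality}\label{Sec:More}

\subsection{Compactly supported functions}

Theorem~\ref{Thm:Main} applies to compactly supported functions, but a direct use of~\eqref{Kernel} gives a better constant. The one below is larger than the constant $\alpha/(1+R^2)$, with $\alpha\approx0.293$, stated in~\cite[Section~4.2]{BDS}.

\begin{proposition}
If $u\in\HH$ satisfies~\eqref{Centre} and vanishes outside a ball of radius $R$, then~\eqref{Improved} holds with $\eta=1/(2+R^2)$.
\end{proposition}

\begin{proof}
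Let $w(x,y):=\frac12\,|u(y)\,\nabla u(x)-u(x)\,\nabla u(y)|^2$. This function vanishes almost everywhere on $\{|x-y|>2R\}$, and $\iint w\,d\gamma\,d\gamma=\I[u]$ because $\ig{u\,\nabla u}=0$. Expanding the square, we obtain
\[
\I[u]-\J(t)=\iid w(x,y)\,\Big(\int_{\R^d}\frac{k_t(x,z)\,k_t(y,z)}{h_t(z)}\,d\gamma(z)\Big)\,d\gamma(x)\,d\gamma(y)\,.
\]
With $m=(x+y)/2$ in place of $x$, Identity~\eqref{Kernel} reads $k_t(x,z)\,k_t(y,z)=e^{-|x-y|^2/(4s)}\,k_t(m,z)^2$. Moreover, $\ig{k_t(m,\cdot)^2/h_t}\ge1$ by the Cauchy--Schwarz inequality. Hence $\I[u]-\J(t)\ge e^{-R^2/s}\,\I[u]$. By Lemma~\ref{Lem:Entropy}, the change of variables $\tau=1/s$ and the inequality $1+\tau\le e^\tau$,
\[
\I[u]-\frac12\,\E[u]\ge\I[u]\int_0^\infty\frac{e^{-R^2\tau}}{(1+\tau)^2}\,d\tau\ge\frac{\I[u]}{2+R^2}\,.\qedhere
\]
\end{proof}

\subsection{The order of the constant and the tail condition}

Following R.~Eldan, J.~Lehec and Y.~Shenfeld~\cite{ELS}, who observed that Gaussian mixtures nearly saturate~\eqref{LSI}, we test~\eqref{Improved} on mixtures of two Gaussians. Part~(ii) below concerns a question raised in~\cite[Section~1.2]{BDS}: an exponential moment bound alone cannot replace~\eqref{Tail}.

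\begin{proposition}
Let $d=1$ and $\eta\in(0,1)$.
\begin{enumerate}
\item[\rm(i)] Let $0<\varepsilon\le1/8$ and $\CC\ge2$. If~\eqref{Improved} holds for all $u\in\HH$ satisfying~\eqref{Centre} and~\eqref{Tail}, then $\eta\le32/\kappa$.
\item[\rm(ii)] Let $\theta>0$ and $K>\int_\R e^{\theta|x|}\,d\gamma$. Then~\eqref{Improved} fails for some $u\in\HH$ satisfying~\eqref{Centre} and $\int_\R e^{\theta|x|}\,u^2\,d\gamma\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $a>0$ and $p\in(0,1)$, set $(p_1,p_2):=(p,1-p)$, $(b_1,b_2):=\big((1-p)\,a,-\,p\,a\big)$ and
\[
u:=\sqrt{p_1\,g_1+p_2\,g_2}\quad\mbox{where}\quad g_i(x):=e^{b_ix-b_i^2/2}\,.
\]
Let $M:=\sum_ip_i\,b_i^2=p\,(1-p)\,a^2$ and $S:=-\sum_ip_i\log p_i$. The Cauchy--Schwarz inequality gives $4\,|u'|^2\le\sum_ip_i\,b_i^2\,g_i$, so that $\I[u]\le M/4$. Thus $u\in\HH$, and~\eqref{Centre} holds because $\sum_ip_i\,b_i=0$. Since $u^2\ge p_i\,g_i$, we also have
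\[
\E[u]\ge\sum_ip_i\int_\R g_i\,\log(p_i\,g_i)\,d\gamma=\frac M2-S\,.
\]
Hence~\eqref{Improved} for this function implies
\begin{equation}\label{Upper}
\eta\le\frac{2\,S}{p\,(1-p)\,a^2}\,.
\end{equation}

For~(i), take $p=1/2$ and $a^2=(\log\CC)/(4\,\varepsilon)=(\kappa\,\log2)/4$. The left-hand side of~\eqref{Tail} equals
\[
\sum_{i,j}\frac{p_i\,p_j}{\sqrt{1-4\,\varepsilon}}\,\exp\Big(\frac{\varepsilon\,(b_i-b_j)^2}{1-4\,\varepsilon}\Big)\le\sqrt2\,e^{2\,\varepsilon\,a^2}=\sqrt{2\,\CC}\le\CC\,,
\]
and~\eqref{Upper} reads $\eta\le32/\kappa$.

For~(ii), take $p=\exp(-a^{3/2})$ and let $a\to\infty$. We have
\[
\int_\R e^{\theta|x|}\,u^2\,d\gamma\le\big(p\,e^{\theta a}+e^{\theta pa}\big)\int_\R e^{\theta|x|}\,d\gamma\,,
\]
which is eventually smaller than $K$. The right-hand side of~\eqref{Upper} is equivalent to $2/\sqrt a$, so it is eventually smaller than $\eta$.
\end{proof}

\end{document}
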